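\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\title{Dyson-Schwinger equations with arbitrary couplings, and bialgebras of multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\HCK}{H_{\mathrm{CK}}}
\newcommand{\HMI}{H_{\mathrm{MI}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vect}{\operatorname{Vect}}
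\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}
\maketitle

\begin{abstract}
Foissy obtained the Hopf algebra of multi-indices, inside the Connes-Kreimer Hopf algebra, from the equation $\scrT=B^+(\sum c_iX_i\scrT^i)$, and determined which equations of this shape generate a Hopf subalgebra. We study $\scrT=B^+(F(X,\scrT))$, for an arbitrary formal series $F$ and an arbitrary family of couplings $X$. We prove that a Hopf subalgebra obtained in this way is the whole algebra of multi-indices, or is already produced by finitely many of the couplings. We classify the equations giving a Hopf subalgebra when $F$ has bounded degree in the couplings, and when there is a single coupling. Over an algebraically closed field, the graded Hopf subalgebras which occur correspond to the homogeneous prime differential ideals in one variable, and we determine their isomorphism classes. Only four of the subalgebras generated by these equations are stable under the contraction-extraction coproduct.
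\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 16T05 05C05 17A30 12H05

\tableofcontents

\section*{Introduction}

A combinatorial Dyson-Schwinger equation is a fixed-point equation in the Connes-Kreimer Hopf algebra $\HCK$ of rooted trees \cite{CK}, written with the grafting operator $B^+$. Since the work of Bergbauer and Kreimer \cite{BK}, a basic problem is to decide whether the coefficients of its solution generate a Hopf subalgebra. Foissy solved it for two families of equations on undecorated trees:
\begin{align}
\label{EQ1}\scrT&=B^+\big(Xf(\scrT)\big),\qquad f\in\K[[h]],\ f(0)=1,\\
\label{EQ2}\scrT&=B^+\Big(\sum_{i\geq0}c_iX_i\scrT^i\Big).
\end{align}
Equation (\ref{EQ1}) gives a Hopf subalgebra exactly when $(1+\gamma h)f'=\lambda f$ for two scalars $\gamma,\lambda$, and three isomorphism classes occur \cite{F08}. Equation (\ref{EQ2}), with $c_0\neq0$, gives a Hopf subalgebra exactly when $\{i\mid c_i\neq0\}$ is an initial segment of $\mathbb N$ \cite[Theorem 3.21]{F25}. If no $c_i$ vanishes, one obtains the algebra $\HMI$ of populated multi-indices. It is dual to the enveloping algebra of the free Novikov algebra on one generator \cite{DL,BD,ZGM}, and it is also stable under the second coproduct $\delta$ of $\HCK$ \cite{F25}.

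We consider here the general equation
\begin{equation}\label{EQ3}
\scrT=B^+\big(F(\scrT)\big),\qquad F(h)=\sum_{k\geq0}a_k\frac{h^k}{k!},
\end{equation}
where the $a_k$ are arbitrary formal series without constant term in couplings $X_i$, $i\in I$. The coefficients of the solution generate a subalgebra $H_F$ of $\HMI$. It is reduced to $\K$ if $a_0=0$, so let $a_0\neq0$.

Our first result needs no other hypothesis: \emph{if $H_F$ is a Hopf subalgebra, then either $H_F=\HMI$, or the Jacobian matrix $(\partial a_k/\partial X_i)$ has finite rank} (Theorem \ref{theofinite}). In the second case, all but finitely many couplings can be set to zero without changing $H_F$. Thus $\HMI$ is the only Hopf subalgebra generated by an equation with infinitely many independent couplings.

We then classify the equations. For $F=\sum X_if_i(h)$, with arbitrary series $f_i$, let $\overline V$ be the $h$-adic closure of the span of the $f_i$. By Theorem \ref{theolinear}, $H_F$ is Hopf if, and only if, $\overline V$ is one of the following spaces:
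\begin{itemize}
\item the whole of $\K[[h]]$;
\item the kernel of a nonconstant polynomial in an operator $(1+\gamma h)\partial_h$, with $\gamma\in\K$;
\item a hyperplane of $\K[h]_{\leq n}$ or of $\K[[h]]$, whose equation involves at least two Taylor coefficients.
\end{itemize}
This contains both of Foissy's criteria. For example, the series
\[X_1\cos h+X_2\sin h,\qquad X_1+X_2\log(1+h),\qquad X_1(1+h^2)+X_2h\]
all give Hopf subalgebras. Theorem \ref{theobounded} extends the classification to every $F$ of bounded degree in the couplings, whatever their number. Theorem \ref{theoone} treats every $F$ with a single coupling.

Finally, we describe the resulting algebras, again for arbitrary $F$. If $\K$ is algebraically closed, the graded Hopf subalgebras $H_F$ are in bijection with the homogeneous prime differential ideals of $\K[y,y',y'',\ldots]$. Two of them are isomorphic, as graded Hopf algebras, exactly when the ideals differ by a rescaling of $y$ (Theorem \ref{theograded}). All of them are obtained with two couplings, if transcendental coefficients are allowed. For such coefficients we have the criterion of Proposition \ref{propcriterion}, but no explicit list: a list would have to include all these ideals. In contrast, $H_F$ is stable under $\delta$ only if it is $\K[\bullet]$, the algebra of ladders, or $\HMI$ (Theorem \ref{theodouble}).

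Equations on decorated trees are studied in \cite{F14,F15}, the second paper with several couplings. There, each grafting operator carries its own monomial in the couplings. Forgetting the decorations gives examples for our problem, but no necessary condition: the decorated form of (\ref{EQ2}) is in general not Hopf. One of our tools, Equation (\ref{EQCS}), is of Callan-Symanzik type. Links between such equations and Hopf subalgebras are well known, see for example \cite{DFY,OY}. The use of the removal of a leaf to test the Hopf property comes from \cite{F08}.

Section 1 recalls what we need on trees and multi-indices. Section 2 contains the results on general equations, and Section 3 the classification theorems. The graded Hopf algebras and the second coproduct are treated in Section 4.

\bigskip
\noindent\textbf{Notations}
\begin{enumerate}
\item The base field $\K$ has characteristic zero, and derivations are $\K$-linear. Recall that a derivation from a subalgebra of a field to this field extends to the whole field, and that a derivation which kills a subfield kills every element algebraic over it.
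\item $\calO=\K[[X_i\mid i\in I]]$ is the domain of all formal linear combinations of monomials in the $X_i$, and $\LL$ is its field of fractions. The \emph{order} of a series is the smallest total degree in the $X_i$ of its monomials.
\item We put $\partial_i=\partial/\partial X_i$. A \emph{vector field} is a finite $\LL$-linear combination of the $\partial_i$. Derivations of $\LL$ act on $\LL[[h]]$ coefficientwise.
\item If $I_0\subseteq I$, the restriction $g_{|I_0}$ of a series $g$ is obtained by putting $X_i=0$ for $i\notin I_0$.
\end{enumerate}

\section{Reminders}

\subsection{Rooted trees}

The algebra $\HCK$ is the polynomial algebra on the set of rooted trees, graded by the number of vertices. The operator $B^+$ joins the trees of a forest to a new root, and $\bullet=B^+(1)$. The ladders are the trees $(B^+)^n(1)$. The first coproduct is the algebra morphism determined by
\begin{equation}\label{EQcocycle}
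\Delta\circ B^+(u)=1\otimes B^+(u)+(B^+\otimes\id)\circ\Delta(u).
\end{equation}
As $\HCK$ is connected, any subalgebra $H$ with $\Delta(H)\subseteq H\otimes H$ is a Hopf subalgebra. The second coproduct \cite{CEFM} is the algebra morphism given on a tree by $\delta(T)=\sum T/G\otimes G$, where $G$ runs over the spanning subforests of $T$, and $T/G$ is obtained by contracting each component of $G$. We write $s_T$ for the number of automorphisms of $T$.

\subsection{Multi-indices}

A multi-index is a monomial $x_{k_1}\cdots x_{k_n}$ in commuting indeterminates $x_0,x_1,\ldots$. Its \emph{length} is $n$ and its \emph{excess} is $\sum_j(k_j-1)$, which is one less than the degree used in \cite{F25}. There are finitely many monomials of given length and excess. A monomial of excess $w<0$ is divisible by $x_0^{-w}$. The monomials of excess $0$ are the monomials in
\[y_k=x_0^{k-1}x_k,\qquad k\geq1.\]
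Those of excess $-1$ are called populated, and their set is denoted by $\calM$.

For a tree $T$, let $M(T)$ be the product over its vertices of the $x_k$, where $k$ is the number of children of the vertex. The image of $M$ is $\calM$ \cite[Lemma 2.18]{F25}. Hence the elements
\[\Psi_m=\sum_{M(T)=m}\frac{T}{s_T},\qquad m\in\calM,\]
are linearly independent. We denote their span by $W$, and put $\HMI=S(W)\subseteq\HCK$. This is the image of the double bialgebra morphism $\Psi$ of \cite[Theorem 3.16]{F25}, so it is stable under $\Delta$ and $\delta$. For $0\leq n\leq\infty$, let $H_{\leq n}$ be generated by the $\Psi_m$ such that $m$ contains no $x_k$ with $k>n$. Then $H_{\leq0}=\K[\bullet]$, $H_{\leq1}$ is the algebra of ladders, and $H_{\leq\infty}=\HMI$.

Let $A_w$ be the space of possibly infinite linear combinations of monomials of excess $w$. The algebra $A=\bigoplus_{w\in\mathbb Z}A_w$ has two derivations, defined termwise by
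\[D(x_k)=x_{k+1},\qquad E(x_k)=(k-1)x_k.\]
They satisfy $ED-DE=D$. To a linear form $\varphi$ on $\HCK$ we attach
\[P_\varphi=\sum_{m\in\calM}\varphi(\Psi_m)\,m=\sum_T\frac{\varphi(T)}{s_T}M(T).\]
This identifies $A_{-1}$ with the full dual of $W$. Any element of $A_{-1}$ is $P_\varphi$ for some character $\varphi$. It is also $P_\varphi$ for some infinitesimal character, that is, a linear form vanishing on all forests which are not trees.

The series $P_\varphi$ is a B-series in dimension one. The substitution law for B-series states that, for two characters $\varphi$ and $\psi$,
\begin{equation}\label{EQsubst}
P_{(\varphi\otimes\psi)\circ\delta}=P_\varphi\circ P_\psi,
\end{equation}
where $P\circ Q$ is obtained from $P$ by replacing each $x_k$ by $D^k(Q)$. See \cite[Section 10]{CEFM}. This is also the dual form of the compatibility of $\Psi$ with $\delta$ in \cite{F25}.

\section{Equations with arbitrary couplings}

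\subsection{The solution and its coproduct}

Let $F$ be as in (\ref{EQ3}). For $P\in A$, we define $\ev(P)\in\calO$ by the substitution $x_k\mapsto a_k$, and $P[F]\in\calO[[h]]$ by the substitution $x_k\mapsto\partial_h^kF$. These sums converge, since a monomial of length $n$ gives a term of order at least $n$. By Taylor's formula,
\begin{equation}\label{EQtaylor}
P[F]=\sum_{j\geq0}\ev(D^jP)\frac{h^j}{j!}.
\end{equation}
The following formulas are a form of the classical expansion and composition rules for B-series.

\begin{prop}
Equation (\ref{EQ3}) has a unique solution $\scrT\in\HCK[[X_i\mid i\in I]]$ without constant term. Putting $\scrT^{[j]}=\sum_{m\in\calM}\ev(D^jm)\Psi_m$, we have
\begin{equation}\label{EQcoproduct}
\scrT=\scrT^{[0]},\qquad \Delta(\scrT)=1\otimes\scrT+\sum_{j\geq0}\frac1{j!}\,\scrT^{[j]}\otimes\scrT^j.
\end{equation}
\end{prop}

\begin{proof}
The map $u\mapsto B^+(F(u))$ strictly increases the order of differences, which gives existence and uniqueness. Write $\scrT=\sum c_TT$, with $c_T\in\calO$. If $T=B^+(T_1^{n_1}\cdots T_r^{n_r})$ with distinct trees $T_j$, then
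\[c_T=a_{n_1+\cdots+n_r}\prod_j\frac{c_{T_j}^{n_j}}{n_j!},\qquad s_T=\prod_jn_j!\,s_{T_j}^{n_j}.\]
By induction $c_T=\ev(M(T))/s_T$, that is, $\scrT=\scrT^{[0]}$.

This computation remains valid when the scalars are extended to any commutative $\K$-algebra. By (\ref{EQcocycle}), the series $u=\Delta(\scrT)-1\otimes\scrT$ satisfies
\[u=(B^+\otimes\id)\big(F(1\otimes\scrT+u)\big).\]
This is (\ref{EQ3}), with scalars extended to the second tensor factor and $a_k$ replaced by $(\partial_h^kF)(\scrT)$. Hence $u=\sum_m\Psi_m\otimes m[F](\scrT)$, and we conclude with (\ref{EQtaylor}).
\end{proof}

In particular, $\varphi(\scrT)=\ev(P_\varphi)$ for any linear form $\varphi$. If $\varphi,\psi$ are infinitesimal characters, then
\begin{equation}\label{EQprelie}
(\varphi\otimes\psi)\circ\Delta(\scrT)=\ev(DP_\varphi)\ev(P_\psi).
\end{equation}

\subsection{Relations}

\begin{defi}
We denote by $W_F\subseteq W$ the span of the coefficients of the monomials $X^\alpha$ in $\scrT$, and by $H_F=S(W_F)$ the subalgebra it generates. A \emph{relation} of $F$ is an element $P$ of one of the spaces $A_w$ such that $\ev(P)=0$.
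\end{defi}

If $a_0=0$, then $\scrT=0$ and $H_F=\K$. \textbf{From now on we assume $a_0\neq0$.}

The orthogonal of $W_F$ in $A_{-1}$ is the space of relations of excess $-1$. For any $w\in\mathbb Z$ and $P\in A_w$, the element $x_0^{w+1}P$ belongs to $A_{-1}$, and it is a relation if, and only if, $P$ is. Consequently:
\begin{itemize}
\item Two equations give the same subalgebra if, and only if, they have the same relations.
\item $H_F=\HMI$ if, and only if, $F$ has no nonzero relation. Equivalently, the series $a_0^{k-1}a_k$, $k\geq1$, satisfy no nonzero formal equation.
\item $H_F$ is graded if, and only if, the components of given length of any relation are relations.
\end{itemize}

\begin{prop}\label{propcriterion}
The following conditions are equivalent.
\begin{enumerate}
\item $H_F$ is a Hopf subalgebra of $\HCK$.
\item For any relation $P$ of excess $-1$, $DP$ is a relation.
\item For any relation $P$, $DP$ is a relation.
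\item For any relation $P$, $P[F]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
$1\Longrightarrow2$. Take infinitesimal characters with $P_\varphi=P$ and $P_\psi=x_0$. Then $\varphi$ vanishes on $H_F$, so (\ref{EQprelie}) gives $a_0\ev(DP)=0$.

$2\Longrightarrow3$. If $P$ is a relation of excess $w$, then $0=\ev(D(x_0^{w+1}P))=a_0^{w+1}\ev(DP)$ in $\LL$.

$3\Longrightarrow4$ follows from (\ref{EQtaylor}).

$4\Longrightarrow1$. If $P\in W_F^\perp$, its pairing with $\scrT^{[j]}$ is $\ev(D^jP)=0$. So the coefficients of $\scrT^{[j]}$ belong to $W_F$. By (\ref{EQcoproduct}), $\Delta(W_F)\subseteq H_F\otimes H_F$.
\end{proof}

\begin{example}\label{exsmall}
We have $H_F=H_{\leq n}$ exactly when the relations are the elements all of whose monomials contain some $x_k$ with $k>n$. This property is preserved by $D$, so $H_F$ is then Hopf. If $F=a_0$, then $H_F=H_{\leq0}$. If $F=a_0+a_1h$ with $a_1\neq0$, then $H_F=H_{\leq1}$, since $a_0p(a_1)\neq0$ for any nonzero series $p$.
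\end{example}

\subsection{A characterization of multi-indices}

We call \emph{rank} of $F$ the rank over $\LL$ of the matrix $(\partial_ia_k)_{i\in I,\,k\geq0}$.

\begin{lemma}\label{lemrestriction}
If $F$ has finite rank, there is a finite subset $I_0$ of $I$ such that $g\mapsto g_{|I_0}$ is injective on $\ev(A)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank, and let $\mu$ be a nonzero minor of size $r$, with rows $i_1,\ldots,i_r$. Choose a finite set $I_0$ containing these indices, such that $\mu_{|I_0}\neq0$. For $j\notin I_0$, Cramer's rule gives $\mu_1,\ldots,\mu_r\in\calO$ such that
\begin{equation}\label{EQcramer}
\mu\,\partial_jg=\mu_1\partial_{i_1}g+\cdots+\mu_r\partial_{i_r}g
\end{equation}
for $g=a_k$, $k\geq0$. Both sides are continuous derivations of $\calO$, so (\ref{EQcramer}) holds on $\ev(A)$.

Let $v(g)$ be the smallest degree of a monomial of $g$ in the variables outside $I_0$. This is a valuation, and $v(\mu)=0$. Suppose that $g\in\ev(A)$ is nonzero and that $g_{|I_0}=0$. Then $v(g)\geq1$, and $v(\partial_jg)=v(g)-1$ for some $j\notin I_0$. But the right side of (\ref{EQcramer}) has valuation at least $v(g)$, a contradiction.
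\end{proof}

\begin{theo}\label{theofinite}
Assume that $H_F$ is a Hopf subalgebra, different from $\HMI$. Then $F$ has finite rank, and $H_F=H_{F_{|I_0}}$ for a finite subset $I_0$ of $I$. In particular, if $F$ has infinite rank, then $H_F$ is a Hopf subalgebra if, and only if, $H_F=\HMI$.
\end{theo}

\begin{proof}
Among the nonzero relations, choose $P\in A_w$ containing a monomial of the smallest possible length. This monomial is not $1$, as the $a_k$ have no constant term. If it contains $x_k$, then $\partial P/\partial x_k$ contains a shorter monomial, so it is not a relation. Hence the series
\[c_k=\frac{\partial P}{\partial x_k}[F]\in\calO[[h]]\]
are not all zero. As $\partial P/\partial x_k$ has excess $w+1-k$, the order of $c_k$ is at least $k-1-w$. By Proposition \ref{propcriterion}, $P[F]=0$. Applying $\partial_i$, we obtain
\begin{equation}\label{EQlinearized}
\forall i\in I,\qquad\sum_{k\geq0}c_k\,\partial_h^k(\partial_iF)=0.
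\end{equation}
This linear differential equation may involve infinitely many derivatives. We show that its module of solutions nevertheless has finite rank.

Let $\rho:\calO\longrightarrow\LL[[t]]$ be the injective algebra morphism $X_i\mapsto tX_i$, and let $\nu$ be the smallest order of the $c_k$. Since the order of $c_k$ tends to infinity,
\[\mathcal L=t^{-\nu}\sum_{k\geq0}\rho(c_k)\,\partial_h^k\]
is a well-defined $\LL[[t]]$-linear endomorphism of $\LL[[h,t]]$. Its reduction $\mathcal L_0$ modulo $t$ is a nonzero differential operator, involving derivatives up to some finite order $N$. The kernel of $\mathcal L_0$ on $\LL[[h]]$ has dimension at most $N$ over $\LL$.

Choose $u_1,\ldots,u_r\in\ker\mathcal L$, with $r\leq N$, whose reductions form a basis of the image of $\ker\mathcal L$ in $\ker\mathcal L_0$. Any $u\in\ker\mathcal L$ can be written $\sum\lambda_ju_j+t\tilde u$, with $\lambda_j\in\LL$, and then $\tilde u\in\ker\mathcal L$. Iterating, we see that the $u_j$ generate $\ker\mathcal L$ over $\LL[[t]]$.

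By (\ref{EQlinearized}), all the $\rho(\partial_iF)$ belong to $\ker\mathcal L$. So the minors of size $N+1$ of $(\rho(\partial_ia_k))$ vanish, and $F$ has rank at most $N$. With $I_0$ given by Lemma \ref{lemrestriction}, the series $F$ and $F_{|I_0}$ have the same relations.
\end{proof}

\subsection{A first order equation for $F$}

For $\gamma\in\LL$, we put $L_\gamma=(1+\gamma h)\partial_h-\gamma$. If $\beta$ is a derivation of $\LL$, we consider the equation
\begin{equation}\label{EQCS}
\beta(F)=L_\gamma F,\qquad\text{that is,}\qquad\forall k\geq0,\quad\beta(a_k)=a_{k+1}+(k-1)\gamma a_k.
\end{equation}

\begin{lemma}\label{lemderivation}
If $H_F$ is Hopf, there exist a derivation $\beta$ of $\LL$ and $\gamma\in\LL$ such that
\begin{equation}\label{EQbeta}
\forall P\in A,\qquad\beta(\ev P)=\ev(DP)+\gamma\ev(EP).
\end{equation}
In particular, (\ref{EQCS}) holds.
\end{lemma}

\begin{proof}
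Consider the algebra morphism from $A$ to $\LL(t)$ sending $P\in A_w$ to $t^w\ev(P)$. Its kernel is spanned by the relations, so it is stable under $D$. Thus $D$ induces a derivation of its image, which we extend to a derivation $\tilde D$ of $\LL(t)$. For $P\in A_w$, the equality $\tilde D(t^w\ev P)=t^{w+1}\ev(DP)$ reads
\[t^{-1}\tilde D(\ev P)=\ev(DP)-w\,t^{-2}\tilde D(t)\ev(P).\]
Let $\pi$ be an $\LL$-linear projection of $\LL(t)$ onto $\LL$. We take $\beta(g)=\pi(t^{-1}\tilde Dg)$ and $\gamma=-\pi(t^{-2}\tilde Dt)$.
\end{proof}

We say that $F$ is \emph{locally algebraic} if $(a_k)_{|I_0}$ is algebraic over $\K(X_i\mid i\in I_0)$, for every $k$ and every finite $I_0\subseteq I$. This holds, for example, if each $a_k$ has bounded degree.

\begin{prop}\label{propCS}
\begin{enumerate}
\item If (\ref{EQCS}) holds for a vector field $\beta$ and some $\gamma\in\LL$, then $H_F$ is Hopf.
\item If $F$ is locally algebraic of finite rank, then $H_F$ is Hopf if, and only if, (\ref{EQCS}) holds for some derivation $\beta$ of $\LL$ and some $\gamma\in\LL$. One can then choose $\beta$ to be a vector field.
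\item If there is a single coupling and $H_F$ is Hopf, then (\ref{EQCS}) holds with a vector field.
\end{enumerate}
\end{prop}

\begin{proof}
1. By the Leibniz rule, (\ref{EQbeta}) holds for monomials. After multiplication by a common denominator of $\gamma$ and of the coefficients of $\beta$, both sides commute with the infinite sums defining $A_w$. So (\ref{EQbeta}) holds on $A$, and $D$ sends relations to relations.

2. Let $r$ be the rank and $\mathbb F=\K(a_k\mid k\geq0)$. By Lemma \ref{lemrestriction}, $\mathbb F$ is isomorphic to the field generated by the algebraic series $(a_k)_{|I_0}$, for a finite set $I_0$. Their Jacobian matrix has rank at most $r$, so $\mathbb F$ has transcendence degree at most $r$ by the Jacobian criterion. The $\LL$-space of derivations from $\mathbb F$ to $\LL$ thus has dimension at most $r$, and the $\partial_i$ span a subspace of dimension $r$. Hence any derivation agrees on $\mathbb F$ with a vector field. We conclude with Lemma \ref{lemderivation} and the first item.

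3. If $F=a_0$, take $\beta=0$ and $\gamma=0$. Otherwise, $\eta=\ev(y_k)$ is a nonzero element of $X\K[[X]]$ for some $k\geq1$. Take $\beta,\gamma$ as in Lemma \ref{lemderivation}. For any $p\in\K[[z]]$, we have $p(y_k)\in A_0$, and (\ref{EQbeta}) gives $\beta(p(\eta))=p'(\eta)\beta(\eta)$. So $\beta$ agrees with $\frac{\beta(\eta)}{\partial_X\eta}\partial_X$ on $\K((\eta))$. As $\LL=\K((X))$ is a finite extension of this field, they agree on $\LL$.
\end{proof}

\begin{example}
The third item is false with two couplings. Following Osgood's example of formally independent series \cite{Osgood}, take
\[F=X_1\big(1+h+X_2h^2+e^{X_2}h^3\big).\]
It is homogeneous in $X_1$, so $H_F$ is graded. The series $\ev(y_1),\ev(y_2),\ev(y_3)$ are algebraically independent, so $H_F=H_{\leq3}$ is Hopf. Suppose that (\ref{EQCS}) holds with $\beta=pX_1\partial_1+q\partial_2$. The coefficients of $h$, $1$ and $h^3$ give $p=2X_2$, $\gamma=1-2X_2$ and $q=2-6X_2$. The coefficient of $h^2$ gives $3e^{X_2}=(p-\gamma)X_2+q$, which is absurd.
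\end{example}

\section{Classification of the equations}

In this section, we write $F=\sum_\alpha X^\alpha f_\alpha(h)$, and we denote by $V\subseteq\K[[h]]$ the span of the $f_\alpha$.

\subsection{Linear dependence on the couplings}

We put $\K[h]_{\leq\infty}=\K[[h]]$.

\begin{theo}\label{theolinear}
Let $F=\sum_{i\in I}X_if_i(h)$, where some $f_i(0)$ is nonzero, and let $\overline V$ be the $h$-adic closure of $V$. Then $H_F$ is a Hopf subalgebra if, and only if, one of the following holds.
\begin{enumerate}
\item[(a)] $\overline V=\K[[h]]$.
\item[(b)] $V=\ker p\big((1+\gamma h)\partial_h\big)$, for some $\gamma\in\K$ and some nonconstant $p\in\K[z]$.
\item[(c)] $\overline V=\{f\in\K[h]_{\leq n}\mid\sum_{k\leq n}c_kf^{(k)}(0)=0\}$, where $1\leq n\leq\infty$, and the number of nonzero scalars $c_k$ is finite and at least two.
\end{enumerate}
In case (c), $H_F=H_{\leq n}$. Moreover, $H_F=\HMI$ exactly in case (a) and in case (c) with $n=\infty$.
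\end{theo}

\begin{proof}
We pair $U=\vect(x_k\mid k\geq0)$ with $\K[[h]]$ by $\langle x_k,f\rangle=f^{(k)}(0)$. Then
\[Z=U\cap\ker(\ev)=V^\perp,\qquad\overline V=Z^\perp.\]
As $F$ is linear in the couplings, the components of given length of a relation are relations, so it is enough to consider polynomial relations. Linearly independent linear forms are algebraically independent, so the kernel of $\ev$ on $\K[x_0,x_1,\ldots]$ is the ideal $(Z)$.

Let $\gamma\in\K$. The transpose of $L_\gamma$ is $D+\gamma E$, and this operator makes $U$ a free $\K[z]$-module with basis $x_0$. Its proper submodules are $0$ and the spaces $p(D+\gamma E)U$, with $p$ nonconstant, whose orthogonals $\ker p(L_\gamma)$ are finite-dimensional. As $x_0\notin Z$, we see that (a) or (b) holds if, and only if, $Z$ is stable under $D+\gamma E$ for some $\gamma\in\K$.

$\Longleftarrow$. In cases (a) and (b), the ideal $(Z)$ is stable under $D+\gamma E$. If $P\in(Z)$ has excess $w$, then $DP=(D+\gamma E)P-w\gamma P\in(Z)$. So $H_F$ is Hopf.

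In case (c), $Z$ is spanned by the $x_k$, $k>n$, and by $z_0=\sum c_kx_k$, which is not homogeneous for the excess. The divisors of a nonzero homogeneous polynomial are homogeneous. So a homogeneous element of $(Z)$ vanishes modulo the $x_k$, $k>n$. By Example \ref{exsmall}, $H_F=H_{\leq n}$ is Hopf.

$\Longrightarrow$. Lemma \ref{lemderivation} gives $\gamma\in\LL$ such that
\[\forall z\in Z,\qquad\ev(Dz)=-\gamma\ev(Ez).\]
If $\gamma\in\K$, then $Z$ is stable under $D+\gamma E$. If $EZ\subseteq Z$, then $Z$ is stable under $D$. In both cases, (a) or (b) holds.

Otherwise, choose $z_0\in Z$ such that $v=\ev(Ez_0)\neq0$, and put $u=\ev(Dz_0)=-\gamma v$. As $\gamma\notin\K$, the linear forms $u$ and $v$ are linearly independent. For $z\in Z$, we have $v\ev(Dz)=u\ev(Ez)$ in the polynomial algebra $\K[a_0,a_1,\ldots]\simeq S(U/Z)$. By unique factorization, there is a linear form $\lambda$ on $Z$ such that
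\[\ev(Dz)=\lambda(z)u,\qquad\ev(Ez)=\lambda(z)v.\]
Let $Z_0=\ker\lambda$, so that $Z=Z_0\oplus\K z_0$. If $z\in Z_0$, then $Dz$ and $Ez$ belong to $Z$, and
\[0=\ev(Dz)=\ev(EDz-DEz)=\lambda(Dz)v-\lambda(Ez)u.\]
So $Z_0$ is stable under $D$ and $E$. Stability under $E$ means that it is spanned by some of the $x_k$. Stability under $D$ then gives $Z_0=\vect(x_k\mid k>n)$ for some $n\leq\infty$. We can take $z_0=\sum_{k\leq n}c_kx_k$. As $Ez_0\notin Z$, at least two $c_k$ are nonzero. This is (c).

Finally, there is no nonzero relation in case (a). In case (b), the field generated by the $a_k$ has finite transcendence degree, so the $\ev(y_k)$ are algebraically dependent and $H_F\neq\HMI$.
\end{proof}

\begin{remark}
If $p=\prod(z-\lambda_j)^{n_j}$ with distinct $\lambda_j$, the space in (b) has the basis
\[\ell(h)^re^{\lambda_j\ell(h)},\quad0\leq r<n_j,\qquad\text{where }\ell(h)=\int_0^h\frac{dz}{1+\gamma z}.\]
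For $\dim V=1$, case (c) is contained in case (b), and we recover the criterion of \cite{F08}. For $f_i=c_ih^i$, the space $Z$ is stable under $E$. Case (c) is then impossible, and the condition becomes $DZ\subseteq Z$, which is \cite[Theorem 3.21]{F25}.
\end{remark}

\subsection{Bounded degree in the couplings}

If $V$ is finite-dimensional, with basis $v_1,\ldots,v_d$, we write $F=\sum g_jv_j$ with $g_j\in\calO$. Then the $g_j$ form a basis of $\vect(a_k\mid k\geq0)$, and $F$ has rank at most $d$. We first show that, whatever the $g_j$ are, the Hopf property leaves few possibilities for $V$.

We use characteristic varieties, see \cite[Appendix D]{HTT}. Let $\calU$ be the enveloping algebra of a finite-dimensional Lie algebra $\mathfrak a$ over an algebraically closed field. For a finitely generated $\calU$-module $N$, the variety $\Ch(N)\subseteq\mathfrak a^*$ is the support of the graded module attached to any good filtration. We need three properties.
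\begin{itemize}
\item $\Ch(N)=\Ch(N')\cup\Ch(N/N')$ for any submodule $N'$.
\item If $Q\in\calU$ and $Qf=0$, the principal symbol of $Q$ vanishes on $\Ch(\calU f)$.
\item If $\Ch(N)\subseteq\{0\}$, then $N$ is finite-dimensional.
\end{itemize}

\begin{prop}\label{proprigid}
Assume that $V$ is finite-dimensional, and that (\ref{EQCS}) holds for a derivation $\beta$ of $\LL$ and some $\gamma\in\LL$. If $\gamma\in\K$, then $L_\gamma V\subseteq V$. If $\gamma\notin\K$, then $V\subseteq\K[h]$.
\end{prop}

\begin{proof}
If $\gamma\in\K$, then $\sum g_jL_\gamma v_j=\sum\beta(g_j)v_j\in\LL\otimes V$. As the $g_j$ are linearly independent, $L_\gamma v_j\in V$ for all $j$.

Assume that $\gamma\notin\K$. Then $\gamma$ is transcendental over $\K$. Indeed, if it were algebraic, we could restrict its numerator and denominator to finitely many variables, keeping the denominator nonzero. Its minimal polynomial would then have a root in an iterated Laurent series field over $\K$, so it would be of degree one.

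Let $\mathfrak a$ be the Lie algebra spanned by $\partial_h$ and $\theta=h\partial_h-1$, so that $L_\gamma=\partial_h+\gamma\theta$. We denote the symbols of $\partial_h$ and $\theta$ by $\xi$ and $\eta$. Define $Q_n\in\LL\otimes U(\mathfrak a)$ by
\[Q_0=1,\qquad Q_{n+1}=\beta(Q_n)+Q_nL_\gamma.\]
Then $\beta^n(F)=Q_nF$, and the principal symbol of $Q_n$ is $(\xi+\gamma\eta)^n$. All the $\beta^n(F)$ belong to the finite-dimensional $\LL$-space $\LL\otimes V$. Hence $QF=0$ for some $Q\in\LL\otimes U(\mathfrak a)$ whose principal symbol is a power of $\xi+\gamma\eta$.

Let $\overline\K$ be an algebraic closure of $\K$, and put $\calU=\overline\K\otimes U(\mathfrak a)$ and $V'=\overline\K\otimes V\subseteq\overline\K[[h]]$. Let $C\subseteq\LL$ be a finitely generated $\K$-algebra containing $\gamma$, the $g_j$ and the coefficients of $Q$. For a $\K$-algebra morphism $\sigma:C\longrightarrow\overline\K$, put $F_\sigma=\sum\sigma(g_j)v_j$. Specializing $QF=0$, we find that $\Ch(\calU F_\sigma)$ is contained in the line $\xi+\sigma(\gamma)\eta=0$.

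The $F_\sigma$ span $V'$. Otherwise, a nontrivial $\overline\K$-linear combination of the $g_j$ would vanish at all closed points of the reduced algebra $\overline\K\otimes C$, and would be zero by the Nullstellensatz. Choose $\sigma_1,\ldots,\sigma_d$ such that the $F_{\sigma_j}$ span $V'$. Then $\Ch(\calU V')$ is contained in the union of the lines $\xi+\sigma_j(\gamma)\eta=0$.

Choose a nonzero $p\in\K[z]$ vanishing at all the $\sigma_j(\gamma)$. As $\gamma$ is transcendental, $p(\gamma)\neq0$. The same argument, applied to $C[p(\gamma)^{-1}]$, shows that $V'$ is spanned by the $F_\sigma$ such that $\sigma(\gamma)$ is different from all the $\sigma_j(\gamma)$. For such a $\sigma$, the variety $\Ch(\calU F_\sigma)$ lies both in $\Ch(\calU V')$ and in a new line, hence in $\{0\}$. So $\calU F_\sigma$ is finite-dimensional, and $F_\sigma$ is killed by a nonzero polynomial in $\theta$. Since $\theta h^k=(k-1)h^k$, the series $F_\sigma$ is a polynomial.
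\end{proof}

\begin{theo}\label{theobounded}
Assume that $F$ has bounded total degree in the couplings. Then $H_F$ is a Hopf subalgebra different from $\HMI$ if, and only if, one of the following holds.
\begin{enumerate}
\item[(a)] $F$ is a polynomial in $h$ of degree at most $1$.
\item[(b)] $F$ is a polynomial in $h$ of degree $n\geq2$ and, putting $u=a_{n-1}/a_n$ and $b_k=(\partial_h^kF)(-u)$, the element $q=a_nu^{n-1}$ is transcendental over the field generated over $\K$ by the elements
\[q_k=b_k^{\,n-1}a_n^{1-k},\qquad0\leq k\leq n-2.\]
\item[(c)] $V$ is finite-dimensional and stable under $L_\gamma$ for some $\gamma\in\K$. Moreover, if $L_\gamma v_j=\sum_i\lambda_{ij}v_i$, the ideal $\{p\in\K[z_1,\ldots,z_d]\mid p(g_1,\ldots,g_d)=0\}$ is stable under $\sum_{i,j}\lambda_{ij}z_j\,\partial/\partial z_i$.
\end{enumerate}
If $I$ is finite, the case $H_F=\HMI$ does not occur.
\end{theo}

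\begin{proof}
Suppose that $H_F$ is Hopf and different from $\HMI$. By Theorem \ref{theofinite} and Lemma \ref{lemrestriction}, $\vect(a_k\mid k\geq0)$ embeds into a space of polynomials of bounded degree in finitely many variables. So it is finite-dimensional, and so is $V$. The space $V$ is also finite-dimensional in the three listed cases, and when $I$ is finite.

We can therefore assume that $V$ is finite-dimensional. The $\ev(y_k)$ are then algebraically dependent, so $H_F\neq\HMI$. By Proposition \ref{propCS}, $H_F$ is Hopf if, and only if, (\ref{EQCS}) holds for some derivation $\beta$ and some $\gamma\in\LL$.

If (\ref{EQCS}) holds with $\gamma\in\K$, then $L_\gamma V\subseteq V$ by Proposition \ref{proprigid}. Given this inclusion, (\ref{EQCS}) reads $\beta(g_i)=\sum_j\lambda_{ij}g_j$. A derivation with these values exists exactly when the ideal in (c) is stable. So (c) is equivalent to the existence of a solution with $\gamma\in\K$.

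If (\ref{EQCS}) holds with $\gamma\notin\K$, then $F$ is a polynomial in $h$. It remains to decide when such a polynomial, of degree $n$, gives a Hopf subalgebra. For $n\leq1$ it always does, by Example \ref{exsmall}. Let $n\geq2$, and write $F(h)=G(z)$ with $z=h+u$. Then $G=\sum b_kz^k/k!$, with $b_n=a_n$ and $b_{n-1}=0$, and (\ref{EQCS}) becomes
\[\beta(G)+\beta(u)G'=(1-\gamma u)G'+\gamma(zG'-G).\]
Comparing first the coefficients of $z^{n-1}$, we see that it is equivalent to
\begin{equation}\label{EQdepressed}
\beta(u)=1-\gamma u,\qquad\beta(b_k)=(k-1)\gamma b_k\quad(0\leq k\leq n).
\end{equation}
These equations imply $u\neq0$, $\beta(q_k)=0$ and $\beta(q)=(n-1)a_nu^{n-2}\neq0$. So $q$ is transcendental over $\K(q_0,\ldots,q_{n-2})$.

Conversely, if $q$ is transcendental over this field, then $u\neq0$, and there is a derivation $\beta$ of $\LL$ with $\beta(q_k)=0$ and $\beta(q)=(n-1)a_nu^{n-2}$. Put $\gamma=\beta(a_n)/((n-1)a_n)$. Taking the logarithmic derivatives of $q$ and of the nonzero $q_k$ gives (\ref{EQdepressed}).
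\end{proof}

\begin{example}
\begin{enumerate}
\item Let $F=a_0+a_1h+a_2h^2/2$, with polynomial coefficients and $a_0a_2\neq0$. Then $H_F$ is Hopf if, and only if, $a_1$ is transcendental over $\K(a_1^2-2a_0a_2)$.
\item Let $F=X_1e^{\lambda h}+X_2e^{\mu h}+X_1X_2e^{\nu h}$, with distinct $\lambda,\mu,\nu$. Only case (c) with $\gamma=0$ is possible, and the ideal is $(z_3-z_1z_2)$. So $H_F$ is Hopf if, and only if, $\nu=\lambda+\mu$.
\end{enumerate}
\end{example}

\subsection{A single coupling}

Here $\calO=\K[[X]]$, and there is no condition on the degree. Put $g=a_0/X$. Replacing $F(h)$ by $g^{-1}F(gh)$ multiplies $a_k$ by $g^{k-1}$. This changes neither the relations nor $H_F$, so we can assume that $a_0=X$.

\begin{theo}\label{theoone}
Let $F\in X\K[[X,h]]$, with $a_0=X$. Then $H_F$ is a Hopf subalgebra if, and only if, there exist $b,\gamma\in\K[[X]]$ such that
\begin{equation}\label{EQone}
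\forall k\geq0,\qquad a_{k+1}=bX\partial_Xa_k-(k-1)\gamma a_k.
\end{equation}
Every pair $(b,\gamma)\in\K[[X]]^2$ occurs.
\end{theo}

\begin{proof}
For any $b,\gamma\in\K[[X]]$, the recursion (\ref{EQone}) defines elements of $X\K[[X]]$. By Proposition \ref{propCS}, $H_F$ is Hopf if, and only if, (\ref{EQone}) holds with $b,\gamma\in\K((X))$. We have to exclude poles.

For $k=0$, (\ref{EQone}) gives $b+\gamma=a_1/X\in\K[[X]]$. If $a_1=0$, then $F=X$, and we can take $b=\gamma=0$. Assume that $a_1\neq0$ and that $b$ has a pole. We have
\[a_{k+1}=b\,(X\partial_X+k-1)a_k-(k-1)(b+\gamma)a_k.\]
For $k\geq1$, the operator $X\partial_X+k-1$ preserves the order of nonzero elements of $X\K[[X]]$. By induction, the $a_k$, $k\geq1$, are nonzero and their orders strictly decrease. This is impossible, so $b$ and $\gamma$ belong to $\K[[X]]$.
\end{proof}

The equations of \cite{F08} correspond to constant series $b$ and $\gamma$.

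\section{The resulting bialgebras}

\subsection{Graded Hopf subalgebras}

Let $R=\K[y_1,y_2,\ldots]\subseteq A_0$, graded by the length, so that $y_k$ has degree $k$. It is stable under the derivation $\partial=x_0D$, since
\[\partial y_k=y_{k+1}+(k-1)y_1y_k.\]
Put $y=y_1$ and $y^{(k)}=\partial^ky$. Then $y^{(k)}-y_{k+1}\in\K[y_1,\ldots,y_k]$. Hence $R$ is the algebra of differential polynomials $\K[y,y',y'',\ldots]$, with $y^{(k)}$ of degree $k+1$. For $c\in\K\setminus\{0\}$, let $\tau_c$ be its automorphism $y^{(k)}\mapsto cy^{(k)}$.

\begin{theo}\label{theograded}
Assume that $\K$ is algebraically closed.
\begin{enumerate}
\item The map $H_F\mapsto J_F=R\cap\ker(\ev)$ is a bijection from the set of graded Hopf subalgebras of the form $H_F$, with $a_0\neq0$, to the set of homogeneous prime differential ideals of $R$. Each of these subalgebras is obtained with two couplings.
\item Two such subalgebras $H_F$ and $H_G$ are isomorphic as graded Hopf algebras if, and only if, $J_G=\tau_c(J_F)$ for some $c\neq0$.
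\end{enumerate}
\end{theo}

\begin{proof}
1. The ideal $J_F$ is prime, as $\calO$ is a domain. If $H_F$ is graded, then $J_F$ is homogeneous, and the relations of excess $-1$ are the formal sums $x_0\sum r_n$, with $r_n\in J_F$ of degree $n$. So $J_F$ determines $H_F$. Since $D(x_0r)=yr+\partial r$, Proposition \ref{propcriterion} shows that $H_F$ is Hopf if, and only if, $\partial J_F\subseteq J_F$.

Let $J$ be a homogeneous prime differential ideal. We construct an algebra morphism $\iota:R\longrightarrow\K[[X_2]]$ with kernel $J$. The series $\zeta_j=\exp(X_2^j)-1$, $j\geq1$, are algebraically independent, which settles the case $J=0$.

If $J\neq0$, we use the classical reduction by a separant \cite{Ritt}. Choose a nonzero $P\in J$ whose highest derivative $y^{(n)}$ is as low as possible, and then of minimal degree in $y^{(n)}$. Then $s=\partial P/\partial y^{(n)}\notin J$. For $j\geq1$, the polynomial $\partial^jP-sy^{(n+j)}$ involves only derivatives lower than $y^{(n+j)}$. So $C=(R/J)[s^{-1}]$ is a finitely generated domain, of some dimension $d$. Expanding at a smooth $\K$-point, with local parameters $z_1,\ldots,z_d\in C$, gives a morphism from $C$ to $\K[[z_1,\ldots,z_d]]$. We compose it with $z_j\mapsto\zeta_j$. The image of $C$ is a domain of transcendence degree $d$, so the composite is injective. This gives $\iota$.

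Now take
\[F=X_1\Big(1+\sum_{k\geq1}\iota(y_k)\frac{h^k}{k!}\Big).\]
If $r\in R$ has degree $n$, then $\ev(r)=X_1^n\iota(r)$. So $H_F$ is graded and $J_F=J$.

2. By the Cartier-Milnor-Moore theorem, the graded Hopf algebra $H_F$ determines, and is determined by, the graded Lie algebra spanned by its homogeneous infinitesimal characters. Its underlying space is $x_0R/x_0J_F$. By (\ref{EQprelie}), it is identified with $R/J_F$, with degrees shifted by one and bracket
\[[r,s]=\partial(r)s-r\partial(s).\]
As $\tau_c$ commutes with $\partial$, the condition is sufficient.

Conversely, let $\phi:R/J_F\longrightarrow R/J_G$ be an isomorphism of graded Lie algebras. The Lie algebra $R/J$ is abelian exactly when $y'\in J$. In this case $J$ is $(y',y'',\ldots)$ or $(y,y',\ldots)$, and these two ideals are distinguished by the dimension of $R/J$. So we can assume that $y'\notin J_F$. After rescaling with the help of the grading, we can also assume that $\phi(1)=1$.

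We recover the product from the bracket, by an idea of Razmyslov (see \cite{PR}). A direct expansion gives
\[\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,[r_{\sigma(1)},[r_{\sigma(2)},[r_{\sigma(3)},s]]]=2\Wr(r_1,r_2,r_3)\,s,\]
where $\Wr(r_1,r_2,r_3)=\det(\partial^{i-1}r_j)$. Therefore the subspace
\[N=\{r\in R/J_F\mid\forall s,\ \phi(rs)=\phi(r)\phi(s)\}\]
contains all Wronskians. It contains $\omega=\Wr(1,y,y^2)=2y'^3\neq0$, and also $r^3\omega=\Wr(r,ry,ry^2)$ for any $r$. As $6r=(r+1)^3+(r-1)^3-2r^3$, it contains every multiple of $\omega$. Hence
\[\phi(\omega)\phi(rs)=\phi(\omega rs)=\phi(\omega r)\phi(s)=\phi(\omega)\phi(r)\phi(s).\]
Since $R/J_G$ is a domain, $\phi$ is multiplicative. It commutes with $\partial=[-,1]$, and by homogeneity $\phi(y)=cy$ for some $c\neq0$. So $\phi$ is induced by $\tau_c$.
\end{proof}

\begin{example}
The zero ideal gives $\HMI$. The differential ideals generated by $y'-\kappa y^2$, with $\kappa\neq0$, form a single orbit under the $\tau_c$. They give the Fa\`a di Bruno subalgebras of \cite{F08}. The differential ideal generated by $y''-\kappa yy'-y^3$ is prime, with quotient $\K[y,y']$. Two values of $\kappa$ give isomorphic graded Hopf algebras only if they are equal or opposite.
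\end{example}

\subsection{The second coproduct}

Stability under $\delta$ turns relations into polynomial identities of Novikov algebras. The next result is thus close to a theorem of Dotsenko, Ismailov and Umirbaev \cite{DIU}, by which any nontrivial identity forces the right nilpotence of associators. We give a direct proof.

\begin{theo}\label{theodouble}
For any equation (\ref{EQ3}), we have $\delta(H_F)\subseteq H_F\otimes H_F$ if, and only if, $H_F$ is $\K$, $\K[\bullet]$, the algebra of ladders, or $\HMI$.
\end{theo}

\begin{proof}
We recalled that $\HMI$ is stable under $\delta$, and this is clear for the three other algebras. Conversely, let $H_F$ be stable under $\delta$, with $a_0\neq0$. Two characters agree on $H_F$ exactly when they take the same value on $\scrT$. So, by (\ref{EQsubst}), for $P,Q\in A_{-1}$ the series $\ev(P\circ Q)$ depends only on $\ev(P)$ and $\ev(Q)$.

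Let $P$ be a relation of excess $-1$. Comparing $(x_0x_1)\circ(x_0+P)$ with $(x_0x_1)\circ x_0$ gives $a_0\ev(DP)=0$. So $H_F$ is Hopf. Comparing $P\circ Q$ with $0\circ Q$ shows that $P\circ Q$ is a relation for any $Q\in A_{-1}$. Taking $Q=\lambda x_0$ for all $\lambda\in\K$, we see that the components of given length of $P$ are relations.

Assume that $H_F\neq\HMI$. Choose a nonzero relation $P$, of any excess $w$, which is homogeneous for the length and of minimal length. It is a polynomial, and by minimality the series $c_k=\frac{\partial P}{\partial x_k}[F]$ are not all zero. Also by minimality, $x_0$ does not divide $P$, so $w\geq0$.

Let $Q=x_0+\lambda x_0x_1^j$, with $j\geq1$ and $\lambda\in\K$. Then $(x_0^{w+1}P)\circ Q=Q^{w+1}(P\circ Q)$ is a relation and $\ev(Q)\neq0$, so $P\circ Q$ is a relation. So is the coefficient of $\lambda$ in it. Proposition \ref{propcriterion} then gives
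\[\forall j\geq1,\qquad\sum_kc_k\,\partial_h^k\big(F\,(\partial_hF)^j\big)=0.\]
The sum is finite, so the solutions of this linear differential equation form a finite-dimensional $\LL$-space. Hence the series $F(\partial_hF)^j$ are linearly dependent, and $\partial_hF$ is algebraic over $\LL$. It follows that $\partial_h^2F=0$. By Example \ref{exsmall}, $H_F$ is $\K[\bullet]$ or the algebra of ladders.
\end{proof}

\end{document}
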